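\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{An elementary proof of the Harnack inequality for non-local Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d\geq 3$ and let $\cL$ be the sum of a uniformly elliptic operator in divergence form and a symmetric jump operator with kernel comparable to $|x-y|^{-d-\alpha}$, $0<\alpha<2$. Athreya and Ramachandran proved a Harnack inequality for positive bounded solutions to $\cL u+qu=0$ when $q$ is in the Kato class. We give a short, self-contained proof, which uses two test functions and the Sobolev inequality. It shows that the interior values of $u$ are all comparable to one weighted integral of $u$.
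\end{abstract}

\section{Introduction}

This paper concerns positive solutions to $\cL u+qu=0$ in a ball of $\R^d$, $d\geq 3$, where
\begin{equation}\label{L}
\cL u(x)=\frac12\sum_{i,j=1}^d\frac{\partial}{\partial x_i}\Big(a_{ij}\frac{\partial u}{\partial x_j}\Big)(x)+\int_{\R^d}[u(y)-u(x)]J(x,y)\,dy
\end{equation}
and $q$ is in the Kato class. Our purpose is to give a simple proof of the Harnack inequality of Athreya and Ramachandran \cite[Theorem 1.1]{AR} (see Theorem \ref{main} below).

When there are no jumps, the inequality goes back to \cite{AS} for the Laplacian and to \cite{CFG}, \cite{CFZ} for operators in divergence form. When there are jumps but $q=0$, it was proved in \cite{CK}; an analytic treatment is in \cite{GK}. Potentials in $L^p$, $p>d/2$, were treated recently in \cite{BD} by the De Giorgi--Nash--Moser method. That result does not cover the Kato class.

The proof in \cite{AR} starts from the heat kernel bounds and the Harnack inequality of \cite{CK}. It then establishes a Carleson estimate, a boundary Harnack principle and a 3G inequality, identifies the Martin boundary, and applies the conditional gauge theorem. We use none of these results. Instead we prove one pointwise upper estimate (Proposition \ref{point}) and apply it twice, to $u$ and to a constant minus $u$. The second application requires $u$ to be small only on a set of small measure. The lower bound on $J$ supplies this in a few lines (Proposition \ref{inverse}), so no covering argument or John--Nirenberg lemma is needed.

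The ingredients have well-known origins. Proposition \ref{point} is a potential estimate of Kilpel\"ainen--Mal\'y type, and our first test function and the iteration over levels are modelled on \cite{KM}. Such estimates are known for non-local equations \cite{KMS} and for mixed equations \cite{BS}, and the method was applied to local equations with Kato-type coefficients in \cite{LS}. We prove the estimate in full; the $L^1$ form of the Sobolev inequality keeps the proof short. The plan of comparing both $\sup u$ and $\inf u$ with a weighted integral, and the use of a weighted maximum point, come from the theory of purely non-local equations (see \cite{CS} and \cite[Sections 1.7 and 3.3]{FR}). Our second test function is Moser's \cite{Mo}, and the identity \eqref{ground} is the ground state representation (see \cite{FS}). What we contribute is the way these are put together.

We write $c_1,c_2,\dots$ for positive constants, numbered anew in each statement and proof. None of them depends on the solution or on the centre of a ball.

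\subsection{Preliminaries and main result}

Let $B(x,r)$ be the open ball with centre $x$ and radius $r$. We write $v_+=\max(v,0)$ and $s\wedge t=\min(s,t)$, and we set
$$\gamma=\frac{d}{d-1}.$$

\noindent{\bf Assumption (A):} {\it The matrix $a=(a_{ij})$ is measurable, and for some $\lambda>0$ and all $x,\xi\in\R^d$,}
$$a(x)\xi\cdot\xi\geq\lambda|\xi|^2,\qquad |a(x)\xi|\leq\lambda^{-1}|\xi|.$$

\noindent{\bf Assumption (J):} {\it The kernel $J$ is symmetric and measurable, and for some $\kappa>0$, $\alpha\in(0,2)$ and all $x\neq y$,}
$$\kappa|x-y|^{-d-\alpha}\leq J(x,y)\leq\kappa^{-1}|x-y|^{-d-\alpha}.$$

\noindent{\bf Assumption (Q):} {\it The potential $q$ is measurable, and}
$$K(r):=\sup_{x\in\R^d}\int_{B(x,r)}\frac{|q(y)|}{|x-y|^{d-2}}\,dy\longrightarrow0\quad\text{as } r\downarrow0.$$

For symmetric $a$, (A) is the ellipticity condition of \cite{AR}. (Symmetry is implicit there, since $\cL$ generates a symmetric process.) We do not need the differentiability of $a$ assumed in \cite{AR}. If $K(r)\leq1$, then $|q|$ has integral at most $r^{d-2}$ over every ball of radius $r$. Hence, by covering,
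\begin{equation}\label{qint}
\int_{B(x_0,R)}|q|\leq c_1(R,K,d)\qquad\text{for all } x_0\in\R^d,\ R>0.
\end{equation}

As in \cite{CK}, on which \cite{AR} is based, $\cL$ is the operator associated with the form
$$\cE(v,\phi)=\frac12\int a\nabla v\cdot\nabla\phi\,dx+\frac12\iint(v(x)-v(y))(\phi(x)-\phi(y))J(x,y)\,dx\,dy.$$
Let $\cF$ be the space of bounded continuous functions in $W^{1,2}_{\rm loc}(\R^d)$; it contains $C^2_b(\R^d)$. Let $\cF_c(U)$ consist of those with compact support in the open set $U$. For $v\in\cF$ and $\phi\in\cF_c(U)$ the integrals above converge absolutely, because $v(\cdot+h)-v$ is $O(1\wedge|h|)$ in $L^2$ of any fixed ball.

\begin{definition}\label{weak}
Let $f\in L^1(U)$. A function $v\in\cF$ solves $\cL v+f=0$ in $U$ if $\cE(v,\phi)=\int f\phi$ for all $\phi\in\cF_c(U)$. By mollification, it is enough to check this for $\phi\in C_c^\infty(U)$.
\end{definition}

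\begin{remark}
Let $u\in C_b^2(\R^d)$ and $a\in C^1$, and let $\cL_\epsilon$ be \eqref{L} with the integral restricted to $|y-x|>\epsilon$. Integration by parts and the symmetry of $J$ give $-\int\phi\,\cL_\epsilon u\to\cE(u,\phi)$ for $\phi\in C_c^\infty$. So Definition \ref{weak} says that $\cL_\epsilon u\to-f$ as distributions in $U$. It therefore includes pointwise solutions for which the integral in \eqref{L} is a principal value converging in $L^1_{\rm loc}(U)$. It also includes those for which this integral is a Lebesgue integral at each $x\in U$, since the convergence is then locally uniform. This is clear for $\alpha<1$, and for $\alpha\geq1$ integrability at $x$ forces $\nabla u(x)=0$.
\end{remark}

Given $x_0\in\R^d$, $R>0$ and a positive $u\in\cF$, we put
$$B=B(x_0,R),\qquad\omega(y)=(1+|y-x_0|)^{-d-\alpha},\qquad T=\int_{\R^d}u\,\omega\in(0,\infty).$$

\begin{theorem}\label{main}
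Assume (A), (J) and (Q), and let $x_0\in\R^d$, $R>0$. Let $u\in\cF$, for instance $u\in C_b^2(\R^d)$, be strictly positive and solve $\cL u+qu=0$ in $B$. There is a constant $c_1=c_1(R,K,\kappa,d,\alpha,\lambda)$ such that
$$c_1^{-1}T\leq u(x)\leq c_1T\qquad\text{for all }x\in B(x_0,R/2).$$
In particular, $u(x)\leq c_1^2\,u(y)$ for all $x,y\in B(x_0,R/2)$.
\end{theorem}

\begin{remark}
The last assertion, for $R\leq1/2$, is \cite[Theorem 1.1]{AR}. As in that theorem, the constant depends on $R$ but not on $x_0$. It depends on $q$ only through the function $K$.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

We deduce the theorem from two propositions, which are proved in the later sections.

\begin{proposition}\label{point}
Assume (A) and (J). Let $z\in\R^d$, $0<r\leq1$, and let $v\in\cF$ solve $\cL v+f=0$ in $B(z,r)$. Then $v(z)\leq c_1(I_1+I_2+I_3)$, where $c_1=c_1(\kappa,d,\alpha,\lambda)$ and
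$$I_1=\Big(r^{-d}\int_{B(z,r)}v_+^\gamma\Big)^{1/\gamma},\quad
I_2=\int_{B(z,r)\cap\{v>0\}}\frac{|f(y)|}{|y-z|^{d-2}}\,dy,\quad
I_3=\int_{\R^d}v_+(y)\frac{(r\wedge|y-z|)^2}{|y-z|^{d+\alpha}}\,dy.$$
\end{proposition}

\begin{proposition}\label{inverse}
Under the hypotheses of Theorem \ref{main}, there is $c_1=c_1(R,K,\kappa,d,\alpha,\lambda)$ such that
$$\int_{B(x_0,3R/4)}\frac1u\leq\frac{c_1}{T}.$$
\end{proposition}

\noindent{\bf Proof of Theorem \ref{main}:} Constants in this proof depend only on $R,K,\kappa,d,\alpha,\lambda$. Put $\beta(r)=K(r)+r^{2-\alpha}$, which decreases to $0$ as $r\downarrow0$.

\medskip
{\bf Step 1.} {\it Upper bound.} Let $\rho(x)=R-|x-x_0|$, and let $z$ maximize $\rho^du$ over $\overline B$. The maximum is positive, so $z\in B$. Let $0<\theta\leq\frac12\wedge\frac1R$, and set
$$r=\theta\rho(z)\leq1,\qquad t=\frac{T}{r^du(z)}.$$
On $B(z,r)$ we have $\rho\geq\rho(z)/2$, and therefore $u\leq2^du(z)$. Also $\omega\geq(1+R)^{-d-\alpha}$ there. If $|y-z|\geq r$, then $1+|y-x_0|\leq(2+R)|y-z|/r$, and so $r^2|y-z|^{-d-\alpha}\leq c_1r^{-d}\omega(y)$. Thus in Proposition \ref{point}, applied to $v=u$ and $f=qu$,
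$$I_1\leq c_2u(z)\,t^{1/\gamma},\qquad I_2\leq2^du(z)K(r),\qquad I_3\leq c_2u(z)(r^{2-\alpha}+t).$$
Dividing its conclusion by $u(z)$ gives
$$1\leq c_3\big(t^{1/\gamma}+t+\beta(\theta R)\big),$$
with $c_3$ independent of $\theta$. Fix $\theta$ so that $c_3\beta(\theta R)\leq1/2$. Then $t\geq c_4$, and for $x\in B(x_0,R/2)$,
$$(R/2)^du(x)\leq\rho(z)^du(z)=\frac{T}{\theta^dt}\leq c_5T.$$

{\bf Step 2.} {\it Lower bound.} Let $z\in B(x_0,R/2)$, $0<r\leq1\wedge\frac R4$ and $m>0$. Apply Proposition \ref{point} to $v=m-u$ and $f=-qu$. We have $v_+\leq m$ on $\R^d$ and $|f|\leq m|q|$ on $\{v>0\}$, so $I_2+I_3\leq c_6m\beta(r)$. Since $v_+^\gamma\leq m^{\gamma+1}/u$ and $B(z,r)\subset B(x_0,3R/4)$, Proposition \ref{inverse} bounds $I_1$. The result is
$$m-u(z)\leq c_7m\Big[\Big(\frac{m}{r^dT}\Big)^{1/\gamma}+\beta(r)\Big],$$
with $c_7$ independent of $r$ and $m$. Fix $r$ so that $c_7\beta(r)\leq1/4$, and take $m=(4c_7)^{-\gamma}r^dT$. The right side is then at most $m/2$, so $u(z)\geq m/2=c_8T$. \qed

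\medskip
{\bf Layout:} Section \ref{spoint} contains the proof of Proposition \ref{point}, and Section \ref{sinverse} that of Proposition \ref{inverse}. Besides the product and chain rules for weak derivatives, the only result we quote is the Sobolev inequality \cite[Theorem 7.10]{GT}: for compactly supported $\psi\in W^{1,1}(\R^d)$,
\begin{equation}\label{sob}
\|\psi\|_{L^\gamma}\leq c_1(d)\|\nabla\psi\|_{L^1}.
\end{equation}

\section{The Pointwise Estimate}\label{spoint}

In this section $v$, $f$ and $r$ are as in Proposition \ref{point}, and constants depend only on $\kappa,d,\alpha,\lambda$. We may take $z=0$. For $0<s\leq r$, write $B_s=B(0,s)$ and
$$\mu(s)=s^{2-d}\int_{B_s\cap\{v>0\}}|f|+s^2\int_{B_s^c}\frac{v_+(y)}{|y|^{d+\alpha}}\,dy.$$
The following lemma passes from a ball to the ball of half the radius.

\begin{lemma}\label{step}
Let $0<s\leq r$, $l\geq0$ and $\delta>0$. Put $w=(v-l)_+/\delta$ and $W=(1+w)^\gamma1_{\{w>0\}}$. Then
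$$\Big((s/2)^{-d}\int_{B_{s/2}}w^\gamma\Big)^{1/\gamma}\leq c_1\Big(s^{-d}\int_{B_s}W+\frac{\mu(s)}{\delta}\Big).$$
\end{lemma}

\begin{proof}
Let $\eta:\R^d\to[0,1]$ be $(4/s)$-Lipschitz, equal to $1$ on $B_{s/2}$ and to $0$ off $B_{3s/4}$. Define
$$g=1-(1+w)^{1-\gamma},\qquad\phi=\eta^2g,\qquad P=\frac{\eta^2|\nabla w|^2}{(1+w)^\gamma}.$$
Then $\phi\in\cF_c(B_s)$, $0\leq g\leq1$, and $g=0$ where $v\leq l$. Hence
\begin{equation}\label{rhs}
\cE(v,\phi)=\int f\phi\leq s^{d-2}\mu(s).
\end{equation}
We bound $\cE(v,\phi)$ from below in three parts. Write $S(x,y)=(v(x)-v(y))(\phi(x)-\phi(y))$. This is symmetric, and it vanishes when both points lie outside $B_s$.

\medskip
{\it The diffusion part.} On $\{w>0\}$ we have $\nabla v=\delta\nabla w$, while $\nabla w=\nabla\phi=0$ almost everywhere on $\{w=0\}$. In particular $\eta|\nabla w|=\sqrt{PW}$ almost everywhere. Since $\nabla\phi=(\gamma-1)\eta^2(1+w)^{-\gamma}\nabla w+2\eta g\nabla\eta$, assumption (A) and Young's inequality give
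\begin{equation}\label{diff}
\delta^{-1}a\nabla v\cdot\nabla\phi\geq\lambda(\gamma-1)P-\frac{8}{\lambda s}\sqrt{PW}\geq c_2P-c_3s^{-2}W.
\end{equation}

{\it Jumps within $B_s$.} Let $x,y\in B_s$ with $v(x)>v(y)$. If $w(y)=0$, then $\phi(y)=0$ and $S(x,y)\geq0$. Otherwise $w(x)>w(y)>0$, and $h=g(x)-g(y)$ lies in $(0,1)$. By the mean value theorem,
$$h\geq(\gamma-1)\frac{w(x)-w(y)}{W(x)}=\frac{v(x)-v(y)}{(d-1)\delta W(x)}.$$
With $b=|\eta(x)-\eta(y)|$ we also have
$$\phi(x)-\phi(y)=h\eta(x)^2-g(y)\big(\eta(y)^2-\eta(x)^2\big)\geq h\eta(x)^2-2b\,\eta(x)-b^2\geq-\frac{2b^2}{h}.$$
These two inequalities give $S(x,y)\geq-2(d-1)\delta\,b^2W(x)$. By symmetry, for all $x,y\in B_s$,
$$S(x,y)\geq-c_4\delta s^{-2}|x-y|^2\big(W(x)+W(y)\big).$$
As $s\leq1$ and $\alpha<2$, the integral $\int_{B_s}|x-y|^2J(x,y)\,dy$ is bounded by a constant for $x\in B_s$. Therefore
\begin{equation}\label{in}
\int_{B_s}\int_{B_s}SJ\geq-c_5\delta s^{-2}\int_{B_s}W.
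\end{equation}

{\it Jumps leaving $B_s$.} Let $x\in B_s$ and $y\notin B_s$, so that $S(x,y)=(v(x)-v(y))\phi(x)$. If $\phi(x)\neq0$, then $v(x)>0$ and $|x|<3s/4$. In that case $S(x,y)\geq-v_+(y)$ and $|x-y|\geq|y|/4$. Therefore
\begin{equation}\label{out}
\int_{B_s}\int_{B_s^c}SJ\geq-c_6s^d\int_{B_s^c}\frac{v_+(y)}{|y|^{d+\alpha}}\,dy\geq-c_6s^{d-2}\mu(s).
\end{equation}

Combining \eqref{rhs}--\eqref{out}, we obtain
$$\int_{B_s}P\leq c_7\Big(s^{-2}\int_{B_s}W+s^{d-2}\frac{\mu(s)}{\delta}\Big).$$
Since $w\leq W$, we have $|\nabla(\eta w)|\leq\sqrt{PW}+4w/s\leq sP+5W/s$ almost everywhere. So \eqref{sob} yields
$$\|\eta w\|_{L^\gamma}\leq c_8\Big(s^{-1}\int_{B_s}W+s^{d-1}\frac{\mu(s)}{\delta}\Big).$$
Multiplying by $(s/2)^{-d/\gamma}=(s/2)^{1-d}$ proves the lemma.
\end{proof}

\noindent{\bf Proof of Proposition \ref{point}:} We may assume $I_2<\infty$; the terms $I_1$ and $I_3$ are finite because $v$ is bounded. Let $c_1$ be the constant of Lemma \ref{step}, and choose $N$ with $c_1N^{1-\gamma}=1/2$. Put $r_j=2^{-j}r$ and $l_0=0$, and define recursively
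$$A_j=\Big(r_j^{-d}\int_{B_{r_j}}(v-l_j)_+^\gamma\Big)^{1/\gamma},\qquad l_{j+1}=l_j+NA_j.$$
We claim that
\begin{equation}\label{rec}
A_{j+1}\leq\tfrac12A_j+c_1\mu(r_j).
\end{equation}
If $A_j=0$, then $A_{j+1}=0$. Otherwise apply Lemma \ref{step} with $s=r_j$, $l=l_{j+1}$ and $\delta=NA_j$. Where $w>0$ we have $1+w=(v-l_j)/\delta$, so $r_j^{-d}\int_{B_{r_j}}W\leq N^{-\gamma}$. The lemma then reads $A_{j+1}/\delta\leq c_1(N^{-\gamma}+\mu(r_j)/\delta)$, which is \eqref{rec}.

For $y\neq0$, summing geometric series gives
$$\sum_{j:\,r_j>|y|}r_j^{2-d}\leq2|y|^{2-d},\qquad\sum_{j:\,r_j\leq|y|}r_j^2\leq2(r\wedge|y|)^2.$$
Hence $\sum_j\mu(r_j)\leq2(I_2+I_3)$. Since $A_0=I_1$, summing \eqref{rec} shows that
$$l_\infty:=\lim_{j\to\infty}l_j=N\sum_{j\geq0}A_j\leq2NI_1+4c_1N(I_2+I_3)<\infty.$$
In particular $A_j\to0$. If $v(0)>l_\infty$, the continuity of $v$ would give $\liminf_jA_j>0$. Therefore $v(0)\leq l_\infty$. \qed

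\section{The Integral of $1/u$}\label{sinverse}

This is the only section in which the lower bound in (J) is needed. Constants depend only on $R,K,\kappa,d,\alpha,\lambda$.

\medskip
\noindent{\bf Proof of Proposition \ref{inverse}:} Let $\eta:\R^d\to[0,1]$ be $(8/R)$-Lipschitz, equal to $1$ on $B(x_0,3R/4)$ and to $0$ off $B(x_0,7R/8)$. As $u$ is continuous and positive, $\phi=\eta^2/u$ belongs to $\cF_c(B)$. The equation gives $\cE(u,\phi)=\int q\eta^2$. By (A),
$$a\nabla u\cdot\nabla\phi\leq\frac2\lambda|\nabla\eta|\frac{\eta|\nabla u|}{u}-\lambda\frac{\eta^2|\nabla u|^2}{u^2}\leq\lambda^{-3}|\nabla\eta|^2.$$
For the jump part, expanding both sides shows that
\begin{equation}\label{ground}
(u(x)-u(y))(\phi(x)-\phi(y))=(\eta(x)-\eta(y))^2-H(x,y),
\end{equation}
where
$$H(x,y)=\bigg(\eta(x)\sqrt{\frac{u(y)}{u(x)}}-\eta(y)\sqrt{\frac{u(x)}{u(y)}}\,\bigg)^2\geq0.$$
Using \eqref{qint} and the upper bound in (J), we conclude that
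$$\frac12\iint HJ\leq\frac1{2\lambda^3}\int|\nabla\eta|^2+\frac12\iint(\eta(x)-\eta(y))^2J(x,y)\,dx\,dy+\int_B|q|\leq c_1.$$
Now $|x-y|\leq(1+|x-x_0|)(1+|y-x_0|)$, so $J(x,y)\geq\kappa\,\omega(x)\omega(y)$. Expanding the square in $H$, we get
$$\frac{c_1}{\kappa}\geq\frac12\iint H(x,y)\,\omega(x)\omega(y)\,dx\,dy=T\int\frac{\eta^2\omega}{u}-\Big(\int\eta\,\omega\Big)^2.$$
The integral $\int\eta\,\omega$ is at most the volume of $B$, and $\eta^2\omega\geq(1+R)^{-d-\alpha}$ on $B(x_0,3R/4)$. Hence $T\int_{B(x_0,3R/4)}u^{-1}\leq c_2$. \qed

\begin{thebibliography}{99}

\bibitem{AS} M. Aizenman and B. Simon, Brownian motion and Harnack inequality for Schr\"odinger operators, {\it Comm. Pure Appl. Math.} 35 (1982), 209--273.

\bibitem{AR} S. Athreya and K. Ramachandran, Harnack inequality for non-local Schr\"odinger operators, {\it Potential Anal.} 48 (2018), 515--551; arXiv:1507.07289.

\bibitem{BD} N. Biswas and S. Das, Harnack inequality for mixed local-nonlocal weighted homogeneous equations, arXiv:2604.14923 (2026).

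\bibitem{BS} S.-S. Byun and K. Song, Mixed local and nonlocal equations with measure data, {\it Calc. Var. Partial Differential Equations} 62 (2023), Paper No. 14.

\bibitem{CS} L. Caffarelli and L. Silvestre, The Evans--Krylov theorem for nonlocal fully nonlinear equations, {\it Ann. of Math.} 174 (2011), 1163--1187.

\bibitem{CK} Z.-Q. Chen and T. Kumagai, A priori H\"older estimate, parabolic Harnack principle and heat kernel estimates for diffusions with jumps, {\it Rev. Mat. Iberoam.} 26 (2010), 551--589.

\bibitem{CFG} F. Chiarenza, E. Fabes and N. Garofalo, Harnack's inequality for Schr\"odinger operators and the continuity of solutions, {\it Proc. Amer. Math. Soc.} 98 (1986), 415--425.

\bibitem{CFZ} M. Cranston, E. Fabes and Z. Zhao, Conditional gauge and potential theory for the Schr\"odinger operator, {\it Trans. Amer. Math. Soc.} 307 (1988), 171--194.

\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton, {\it Integro-Differential Elliptic Equations}, Birkh\"auser, 2024; arXiv:2411.12455.

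\bibitem{FS} R. L. Frank and R. Seiringer, Non-linear ground state representations and sharp Hardy inequalities, {\it J. Funct. Anal.} 255 (2008), 3407--3430.

\bibitem{GK} P. Garain and J. Kinnunen, On the regularity theory for mixed local and nonlocal quasilinear elliptic equations, {\it Trans. Amer. Math. Soc.} 375 (2022), 5393--5423.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, {\it Acta Math.} 172 (1994), 137--161.

\bibitem{KMS} T. Kuusi, G. Mingione and Y. Sire, Nonlocal equations with measure data, {\it Comm. Math. Phys.} 337 (2015), 1317--1368.

\bibitem{LS} V. Liskevich and I. I. Skrypnik, Harnack inequality and continuity of solutions to quasi-linear degenerate parabolic equations with coefficients from Kato-type classes, {\it J. Differential Equations} 247 (2009), 2740--2777.

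\bibitem{Mo} J. Moser, On Harnack's theorem for elliptic differential equations, {\it Comm. Pure Appl. Math.} 14 (1961), 577--591.

\end{thebibliography}

\end{document}
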